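\documentclass[runningheads, envcountsame, a4paper]{llncs}

\usepackage{amssymb,amsmath}
\usepackage{url}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Nice formulas and the avoidability exponent: a~short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Nice formulas and the avoidability exponent}
\authorrunning{}
\institute{}
\maketitle

\begin{abstract}
Ochem and Rosenfeld proved that a formula is avoided by all $\alpha$-free words
for some $\alpha>1$ exactly when a nice formula divides it. We give a short proof
that relies on no external result, and in particular not on Dejean's conjecture.
It also shows that the nice divisor can be chosen with the same avoidability
exponent as the formula.
\end{abstract}

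\section{Introduction}\label{sec:intro}
Words are finite or right infinite, and each word uses finitely many letters.
A \emph{formula} is a finite set of non-empty finite words, called
\emph{fragments}, whose letters $A,B,C,\dots$ are called \emph{variables}.
In Cassaigne's notation~\cite{Cassaigne}, the fragments are separated by dots,
as in $ABA.BAB$. We allow the empty formula, which has no fragment, and we write
$v(f)$ for the number of variables of $f$.

An \emph{occurrence} of $f$ in a word $w$ is a morphism that maps each variable
of $f$ to a non-empty word and each fragment of $f$ to a factor of $w$. If there
is none, then $w$ \emph{avoids} $f$. A formula $g$ \emph{divides} $f$, written
$g\preceq f$, if some morphism maps each variable of $g$ to a non-empty word and
each fragment of $g$ to a factor of a fragment of $f$. A non-empty formula is
\emph{nice} if each of its variables is repeated inside some fragment.

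A word is \emph{$\alpha$-free} if it has no factor with a period $p$ and length
at least $\alpha p$. The \emph{avoidability exponent} $AE(f)$, introduced for
patterns in~\cite{O16}, is the supremum of the reals $\alpha>1$ such that all
$\alpha$-free words avoid $f$. We set $AE(f)=1$ if there is no such $\alpha$.
Ochem and Rosenfeld~\cite{OR20,OR21} showed that $AE(f)>1$ is equivalent to the
existence of a nice divisor of $f$.

Section~\ref{sec:prelim} contains two elementary lemmas on $\alpha$-free words.
In Section~\ref{sec:nice}, we use them to show that a variable that is repeated
in no fragment has no influence on the avoidability exponent, and the
characterization follows.

\section{Preliminaries}\label{sec:prelim}
Composing morphisms shows that $\preceq$ is transitive and that, if $g\preceq f$,
then a word containing an occurrence of $f$ contains one of $g$. Hence
$g\preceq f$ implies $AE(g)\le AE(f)$.

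A factor of length $\ell>p$ with period $p$ amounts to two copies, possibly
overlapping, of a word of length $\ell-p$ that start $p$ positions apart. So, for
$\eps>0$, a word is $(1+\eps)$-free if and only if
\begin{equation}\label{free}
|x|<\eps p\quad\text{whenever a non-empty word $x$ appears at positions $i$ and $i+p>i$.}
\end{equation}

The first lemma is well known. We prove it with an arithmetic word whose case
$K=2$ is, up to renaming and an initial letter, the square-free word of
Carpi~\cite{Carpi}. See~\cite{KRSS} for the link between Carpi's word and
paperfolding.

\begin{lemma}\label{exists}
For every $\eps>0$, there is an infinite $(1+\eps)$-free word $t$.
\end{lemma}

\begin{proof}
Let $K\ge\max(2,2/\eps)$ be a power of two and let $o(n)$ be the largest odd
divisor of $n$. Define $t=t_1t_2\cdots$ by
\[t_n=\bigl(n\bmod K,\ o(n)\bmod 2K\bigr).\]
Suppose that a non-empty word $x$ appears at positions $i$ and $i+p>i$, so that
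$t_n=t_{n+p}$ for $|x|$ consecutive integers $n$. By the first coordinate, $K$
divides $p$. Write $p=dKq$, where $d\ge1$ is a power of two and $q$ is odd.
If $n=dm$ with $m$ odd, then $o(n)=m$ and $o(n+p)=m+Kq$ differ modulo $2K$, so
$t_n\ne t_{n+p}$. Any $2d$ consecutive integers include such an $n$. Thus
$|x|<2d\le 2p/K\le\eps p$.
\qed
\end{proof}

The second lemma joins two words by a long separator made of new letters.

\begin{lemma}\label{join}
Let $u$, $z$, $u'$ be $(1+\eps)$-free words such that $z$ is non-empty and shares
no letter with $u$ or $u'$. If $|u'|\le\eps|z|$, then $uzu'$ is $(1+\eps)$-free.
Here $u$ and $u'$ are finite, and $z$ may be infinite when $u'$ is empty.
\end{lemma}

\begin{proof}
Call the letters of $z$ new and the other letters old. The word $uzu'$ passes at
most once from old to new letters, and at most once from new to old letters. So a
factor containing both kinds of letters appears only once.

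Now let a non-empty word $x$ appear at positions $i$ and $i+p>i$. Its letters are
all of one kind, so each of the two copies lies inside $u$, $z$, or $u'$. If they
lie inside the same one, then $|x|<\eps p$ by~\eqref{free}. Otherwise, the first
is in $u$ and the second is in $u'$, and then $|x|\le|u'|\le\eps|z|<\eps p$.
\qed
\end{proof}

In particular, a finite $(1+\eps)$-free word can be extended to an infinite one
by appending a copy of $t$ on new letters. So $AE(f)$ does not change if its
definition is restricted to infinite words.

\section{Nice formulas}\label{sec:nice}
The only earlier proof of the characterization that we know is that of Ochem and
Rosenfeld, which we describe following~\cite{OR20}. One direction reduces to
minimally nice formulas and applies a result on doubled patterns~\cite{OP14}.
The other direction turns the formula into a pattern, orders the variables by
successively replacing them with dots, and maps them to factors of Dejean words
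of geometrically decreasing lengths over disjoint alphabets. It then analyzes the
maximal repetitions in the image of the whole pattern. The Dejean words are
supplied by the proof of Dejean's conjecture, completed in~\cite{CR11,Rao11}.

We borrow three ideas from~\cite{OR20}: looking at a variable with a longest
image, replacing a variable with dots, and using long images over disjoint
alphabets. The simplification comes from showing that a single replacement
preserves the avoidability exponent. A fragment then receives at most one new
block, so Lemma~\ref{join} takes the place of the ordering, the prescribed
lengths, and the analysis of maximal repetitions.

\subsection{The characterization}
Let $X$ be a variable of $f$. We denote by $f_X$ the formula obtained by writing
a dot in place of every $X$ and discarding the empty fragments. The variables of
$f_X$ are those of $f$ other than $X$, and the identity morphism shows that
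$f_X\preceq f$.

\begin{lemma}\label{cut}
If no fragment of $f$ contains $X$ more than once, then $AE(f_X)=AE(f)$.
\end{lemma}

\begin{proof}
Since $f_X\preceq f$, it suffices to turn an occurrence $h$ of $f_X$ in a
$(1+\eps)$-free word into an occurrence of $f$ in an infinite $(1+\eps)$-free
word. Take $t$ from Lemma~\ref{exists}. Define $h(X)$ to be a non-empty prefix of
$t$, written on new letters, and long enough that $|h(\psi)|\le\eps|h(X)|$ for
every fragment $\psi$ of $f_X$.

A fragment of $f$ is either a fragment of $f_X$ or has the form $\psi X\psi'$,
where each of $\psi$ and $\psi'$ is empty or is a fragment of $f_X$. By
Lemma~\ref{join}, the images of the fragments $\phi_1,\dots,\phi_k$ of $f$ are
therefore all $(1+\eps)$-free. They are factors of
\[h(\phi_1)\,z_1\,h(\phi_2)\,z_2\cdots h(\phi_k)\,z_k,\]
where $z_1,\dots,z_{k-1}$ are long prefixes of $t$, $z_k$ is the whole of $t$,
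and each $z_j$ is written on its own new letters. This word is $(1+\eps)$-free by
Lemma~\ref{join}, applied from left to right.
\qed
\end{proof}

\begin{theorem}\label{main}
For every formula $f$, we have $AE(f)>1$ if and only if some nice formula $g$
divides $f$. In that case, $g$ can be chosen so that $AE(g)=AE(f)$.
\end{theorem}

\begin{proof}
Suppose that $g\preceq f$ is nice, and let $L$ be the largest length of a
fragment of $g$. Given an occurrence $h$ of $g$ in a word $w$, choose a variable
$X$ with $|h(X)|$ maximum. Some fragment of $g$ has a factor $X\psi X$, so $h(X)$
appears in $w$ at two positions at distance $|h(X\psi)|\le L|h(X)|$.
By~\eqref{free}, $w$ is not $(1+1/L)$-free. Thus $AE(f)\ge AE(g)\ge1+1/L$.

Conversely, suppose that $AE(f)>1$. Among the formulas $g\preceq f$ with
$AE(g)=AE(f)$, which include $f$, take one with the fewest variables. It is not
empty, because the empty formula occurs in every word and so has avoidability
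exponent $1$. If a variable $X$ of $g$ were repeated in no fragment, then $g_X$
would be a better choice by Lemma~\ref{cut}. So $g$ is nice.
\qed
\end{proof}

Formulas are usually required to have no variable that appears only once and no
fragment that is a factor of another. The nice formula $g$ meets the first
requirement. Deleting its redundant fragments enforces the second, keeps it a
nice divisor of $f$, and does not change its occurrences.

Let us apply Lemma~\ref{cut} to two examples. In $AB.BA.AC.BC.CDA.DCD$, we can
remove $C$, then $A$, then $B$ and $D$. Nothing is left, so the avoidability
exponent is $1$. In $ABCBADBC.CDCBABC$, removing $D$ and the redundant fragments
leaves the nice formula $ABCBA.CBABC$. So both have the avoidability exponent
$\tfrac43$ computed for the latter in~\cite{OR20}.

\subsection{A bound in the number of variables}
The proof of Theorem~\ref{main} is complete. A separate lemma of~\cite{OR20}
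states that $AE(g)\ge1+2^{1-v(g)}$ for every nice formula $g$. This also follows
from~\eqref{free}, since $\max(1,2v-2)\le2^{v-1}$ for all integers $v\ge1$.
We claim no novelty for the next bound. As we recall it, the journal
version~\cite{OR21} obtains a slightly better linear bound by a count of the same
kind.

\begin{proposition}
If $g$ is nice and has $v$ variables, then $AE(g)\ge1+1/\max(1,2v-2)$.
\end{proposition}

\begin{proof}
Let $h$ be an occurrence of $g$ in a $(1+\eps)$-free word. We show that
$\eps>1/\max(1,2v-2)$ by induction on $v$. Take $X$ with $|h(X)|$ maximum and a
factor $X\psi X$ of a fragment such that $X$ does not appear in $\psi$. Put
$p=|h(X\psi)|$. By~\eqref{free}, $|h(Y)|\le|h(X)|<\eps p$ for every variable $Y$.

If $\psi$ is empty, then $p=|h(X)|$ and $\eps>1$. If $\psi$ is itself a nice
formula, then we apply the induction hypothesis to it. Otherwise, some variable
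appears exactly once in $\psi$. This variable and $X$ each contribute less than
$\eps p$ to $p$. If a variable $Y$ appears $c\ge2$ times in $\psi$, then
applying~\eqref{free} to its consecutive appearances gives $(c-1)|h(Y)|<\eps p$,
and so $c|h(Y)|<2\eps p$. Thus each of the other $v-2$ variables contributes less
than $2\eps p$. Summing gives $p<(2v-2)\eps p$.
\qed
\end{proof}

\section{Discussion}
We end with two remarks on the construction.
\begin{itemize}
\item Suppose that $f$ has $k\ge1$ fragments and no nice divisor. Going back from
the empty formula to $f$ with Lemma~\ref{cut} gives an infinite $(1+\eps)$-free
word containing an occurrence of $f$. It uses $v(f)+k$ copies of the alphabet of
$t$, one for each variable and one for each $z_j$ of the last step. So the size of
its alphabet depends on $f$ and $\eps$ alone, as in~\cite{OR20}.
\item The word $t$ has $O(\eps^{-2})$ letters, whereas a Dejean word needs only
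$O(\eps^{-1})$. This does not matter for Theorem~\ref{main}. Any infinite
$(1+\eps)$-free word can play the role of $t$, so the smaller alphabets remain
available if one is willing to use Dejean words.
\end{itemize}

\end{document}
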